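\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage{hyperref}

\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\BB{\mathcal{B}}
\newcommand\OO{\mathcal{O}}
\newcommand\uu{\mathbf{u}}
\newcommand\bb{\mathbf{b}}
\newcommand\ep{\varepsilon}
\newcommand{\tS}{{\widetilde S}}
\newcommand{\tx}{{\tilde x}}
\newcommand{\ty}{{\tilde y}}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Manin's conjecture in degree one and index two]{Manin's conjecture for del Pezzo surfaces of degree one and index two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove Manin's conjecture, in the form due to Batyrev and Tschinkel, for every del Pezzo surface of degree one and Cartier index two over $\QQ$ that is split or is not rational over $\QQ$. For all other such surfaces, we obtain the predicted order of magnitude.
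\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $q,g,f \in \ZZ[s,t]$ be forms of degrees $2,4,6$ such that $q \ne 0$ and $qx^2+gx+f$ is squarefree in $\QQ[s,t,x]$. Consider the surface $S \subset \PP(1,1,2,3)$ with equation
\begin{equation}\label{eq:surface}
  y^2 = q(s,t)x^2+g(s,t)x+f(s,t).
\end{equation}
It is a log terminal del Pezzo surface of degree $K_S^2=1$, and $-K_S=\OO(1)$ has Cartier index two at $(0:0:1:0)$. Every log terminal del Pezzo surface of degree one and index two over $\QQ$ is of this form: see \cite[Section~7]{Nak} over $\CC$, and note that the anticanonical ring is defined over $\QQ$. The family has seven moduli, and its general member has just one singularity, of type $\frac14(1,1)$.

Let $\Delta:=g^2-4qf$, a nonzero form of degree $8$. The fiber of $S$ over a point $(s:t) \in \PP^1$ with $\Delta(s,t)\ne 0$ is a smooth affine conic. We obtain $U \subset S$ by removing $\{\Delta=0\}$ and all curves on which $x$ and $y$ are given by forms in $\QQ[s,t]$ of degrees $2$ and $3$. The latter give $(-1)$-curves on the minimal desingularization $\pi:\tS \to S$, so their number is finite.

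For a point with integral coordinates, an anticanonical height is
\[H(s:t:x:y) := \left(\frac{\max\{s^6,t^6,|x|^3,y^2\}}{\gcd(s^6,t^6,x^3,y^2)}\right)^{1/6}.\]
We write $N_{U,H}(B)$ for the number of points of $U(\QQ)$ with $H \le B$. On a smooth fiber, $H^2$ is an anticanonical height. Hence the fiber over $(s:t) \in \PP^1(\QQ)$ has $(c_{(s:t)}+o(1))B^2$ points with $H \le B$, where $c_{(s:t)}$ is Peyre's constant \cite{Pey} for this conic. It is positive precisely when the conic has a rational point.

\begin{theorem}
  The series
  \[c_{S,H} := \sum_{(s:t) \in \PP^1(\QQ),\ \Delta(s,t) \ne 0} c_{(s:t)}\]
  converges, and $(c_{S,H}+o(1))B^2 \le N_{U,H}(B) \ll B^2$. The asymptotic formula
  \[N_{U,H}(B) = (c_{S,H}+o(1))B^2\]
  holds in each of the following cases.
  \begin{enumerate}
  \item\label{it:nosection} The generic fiber has no point over $\QQ(s/t)$. This includes all $S$ that are not rational over $\QQ$.
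  \item\label{it:split} Every geometric component of the curve $\{\Delta=0\} \subset S$ is defined over $\QQ$. This includes all split $S$, whatever their singularities.
  \end{enumerate}
\end{theorem}

The class of the fibers on $\tS$ is $K_\tS-2\pi^*K_S$. In this situation, the extension of Manin's conjecture \cite{FMT} by Batyrev, Manin and Tschinkel \cite{BM, BT} predicts the exponent $2$, no logarithmic factor, and the sum of the constants of the fibers as leading constant. This is the formula above.

By Hilbert's irreducibility theorem, case \eqref{it:nosection} holds for all $(q,g,f)$ outside a thin set. Our result is incomplete for the surfaces that are rational over $\QQ$ but fail \eqref{it:split}: for these, we determine only the order of magnitude. We also say nothing about Gorenstein surfaces of degree one, for which the conjecture remains open.

Singular del Pezzo surfaces have mostly been treated one at a time by universal torsors, as in \cite{Der} in degree five and \cite{BB} in degree two. The first nontoric example of degree one is due to Colpo, Derenthal and Hwang \cite{CDH}. It is isomorphic to the split surface $y^2=t^2x^2-4s^5t$. They obtain a power saving in the error term, which we do not, and they propose to treat further surfaces in the Alexeev--Nikulin classification \cite{AN} of index two. Our theorem covers the split surfaces of all types of degree one in that classification, as well as the general surface.

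Frei and Loughran \cite{FL} sum over the fibers of a conic bundle for heights of class $-K+\alpha F$, where $F$ is a fiber and $\alpha$ is large enough. Our height is a critical case for this approach. There are $\asymp B^2$ fibers that might contain a point with $H \le B$, so an error of a single point per fiber is already as large as the main term. The usual bounds for conics \cite{BHB} lose a divisor function in addition.

Section~\ref{sec:conics} sets up the counting problem. In Sections~\ref{sec:r} and \ref{sec:M}, we remove the divisor function. In Sections~\ref{sec:E1} and \ref{sec:E2}, we show that almost no fiber of large height contains a point of comparable height. The theorem is deduced in Section~\ref{sec:final}.

\section{A pencil of conics}\label{sec:conics}

Implied constants may depend on $q,g,f$ and on $\ep>0$, which is arbitrary. We write $\tau(n)$ for the number of positive divisors of $n$.

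A point of $U(\QQ)$ can be written as $(s:t:u/w:v/w)$ with integers $s,t,u,w$ satisfying $\gcd(s,t)=\gcd(u,w)=1$ and $w>0$. Then \eqref{eq:surface} becomes
\begin{equation}\label{eq:conic}
  Q(u,v,w) := q(s,t)u^2+g(s,t)uw+f(s,t)w^2-v^2=0,
\end{equation}
which forces $v \in \ZZ$, and we have
\begin{equation}\label{eq:height}
  H^2=\max\{ws^2,\ wt^2,\ |u|,\ |wv^2|^{1/3}\}.
\end{equation}

For $T \ge 1$, let
\[\BB(T) := \left\{(s,t) \in \ZZ^2 \ \Big|\
  \begin{aligned}
    &\gcd(s,t)=1,\ q(s,t)\Delta(s,t) \ne 0,\\
    &T \le \max\{|s|,|t|\}<2T
  \end{aligned}\right\}.\]
For $(s,t) \in \BB(T)$ and $X \ge 1$, let $r(s,t;X)$ be the number of $\uu=(u,v,w)$ as above that give a point of $U$ and satisfy
\begin{equation}\label{eq:box}
  w \le X, \quad |u| \le XT^2.
\end{equation}
These conditions imply $v \ll XT^3$. By \eqref{eq:height}, they hold with $X=B^2/T^2$ whenever $H \le B$. We put
\begin{align*}
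  M(T,X) &:= \sum_{(s,t) \in \BB(T)} r(s,t;X),\\
  E(T,X) &:= \#\{(s,t) \in \BB(T) \mid r(s,t;X)>0\}.
\end{align*}

The proof has two parts. First, we show that
\[M(T,X) \ll XT^{2-1/10}+T\,E(T,X)^{1/2}\]
for every $S$. The reason is that, for small $X$, a point on \eqref{eq:conic} is essentially determined by its behavior at the \emph{large} prime factors of $\Delta(s,t)$, and there are few of those.

Second, we show that $E(T,X)=o(T^2)$ for fixed $X$. In case \eqref{it:nosection}, this follows from local obstructions. In case \eqref{it:split}, there need not be any, and we construct auxiliary curves through the points instead.

\section{Estimating $r(s,t;X)$}\label{sec:r}

In this section, $(s,t) \in \BB(T)$ is fixed, and $q,g,f,\Delta$ denote the values of these forms. Write
\[d:=\gcd(q,g,f)=d_1d_2^2, \qquad D:=|q|/d_2^2 \in \ZZ_{>0},\]
with $d_1$ squarefree. Let $\langle \uu,\uu'\rangle := Q(\uu+\uu')-Q(\uu)-Q(\uu')$. The following lemma is a variant of the covering of a conic by lattices in \cite{BHB}.

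\begin{lemma}\label{lem:classes}
  For each prime $p \mid \Delta$, the nonzero integral solutions of \eqref{eq:conic} can be divided into at most $v_p(\Delta)+1$ classes such that
  \[v_p(8d_2^2\langle \uu,\uu'\rangle) \ge v_p(\Delta)\]
  whenever $\uu,\uu'$ are in the same class.
\end{lemma}

\begin{proof}
  The form $(qu^2+guw+fw^2)/d$ is primitive, of discriminant $\delta=\Delta/d^2$. After a unimodular substitution, its first coefficient $a$ is prime to $p$. The form then equals $(\xi^2-\delta\zeta^2)/4a$ for independent integral linear forms $\xi,\zeta$ in $u,w$. Every solution has $v=d_1d_2v_1$ with $v_1 \in \ZZ$.

  Let $\OO$ be the maximal order of the quadratic algebra $\QQ_p[Y]/(Y^2-ad_1)$, and put $\alpha=\xi+2v_1Y \in \OO$. Then
  \[4aQ/d = \Nm(\alpha)-\delta\zeta^2,\]
  so a solution has $\Nm(\alpha)=\delta\zeta^2$. It follows that $\alpha=\alpha_0\beta$ in $\OO$ with $\Nm(\alpha_0)=\epsilon\delta$ and $\epsilon \in \ZZ_p^\times$. This is clear if the algebra is split or ramified. If it is inert, then $\zeta \ne 0$ and $v_p(\delta)$ is even, so it holds as well.

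  Up to units, there are at most $v_p(\delta)+1$ choices of $\alpha_0$, and only one in the ramified case. Fix representatives. For two solutions with the same $\alpha_0$,
  \begin{equation}\label{eq:polar}
    4a\langle \uu,\uu'\rangle = \frac{\Delta}{d}\left(\epsilon\Tr(\beta\overline{\beta'})-2\zeta\zeta'\right).
  \end{equation}
  This proves the lemma if $p=2$ or $p \nmid d_1$.

  If $p \mid d_1$ is odd, then $\OO=\ZZ_p[Y]$ is ramified. For $\beta=\beta_1+\beta_2Y$, we have $\epsilon\beta_1^2-\zeta^2 \equiv 0 \pmod p$. The zeros of this binary form modulo $p$ lie in at most two totally isotropic subspaces, which we take as our classes. Within a class, the last factor of \eqref{eq:polar} is divisible by $p$.
\end{proof}

Let $\tau^*(s,t)$ be the minimum of $\tau(\Delta/n)$ over all positive $n \mid \Delta$ with $n \le T^{1/8}$ and $\gcd(n,\Delta/n)=1$.

\begin{lemma}\label{lem:r}
  We have the following bounds.
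  \begin{enumerate}
  \item\label{it:r1} $r(s,t;X) \ll \tau(\Delta)\left((\log 2XT)^2+XD^{-1/2}\log 2T\right)$.
  \item\label{it:r2} $r(s,t;X) \ll \tau^*(s,t)$ if $X \le T^{1/8}$ and $D \ge T^{1/2}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  To a solution $\uu$, attach $z_\pm=(2qu+gw\pm 2v\sqrt q)/w \in \CC$. Since
  \[4qQ=(2qu+gw)^2-4qv^2-\Delta w^2,\]
  we have $z_+z_-=\Delta$. Hence $z=z_+$ determines $\uu$, and
  \[4q\langle \uu,\uu'\rangle = \Delta ww'\left(\frac{z}{z'}+\frac{z'}{z}-2\right).\]
  This is nonzero for $\uu \ne \uu'$.

  Let $n \mid \Delta$ be positive and prime to $\Delta/n$. Applying Lemma~\ref{lem:classes} at the primes dividing $\Delta/n$, we obtain at most $\tau(\Delta/n)$ classes. Distinct members of a class satisfy $8d_2^2|\langle \uu,\uu'\rangle| \ge |\Delta|/n$, that is,
  \begin{equation}\label{eq:gap}
    \left|\frac{z}{z'}+\frac{z'}{z}-2\right| \ge \frac{D}{2nww'}.
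  \end{equation}

  If $q<0$, then $|z|$ is constant, and we put $\vartheta=\arg z$. If $q>0$, we split each class according to the sign of $z$ and put $\vartheta=\log|z|$. In both cases, $\vartheta \ll \log(2XT/w)$, because $z_\pm \ll XT^4/w$ and $|z_+z_-| \ge 1$. The left side of \eqref{eq:gap} equals $4\sin^2\frac{\vartheta-\vartheta'}2$ or $4\sinh^2\frac{\vartheta-\vartheta'}2$, respectively.

  Take $n=1$ and restrict to $W/2<w\le W$. Then the values of $\vartheta$ in a class have distance $\gg \min\{1,D^{1/2}/W\}$ from each other, so their number is $\ll (1+WD^{-1/2})\log(2XT/W)$. Summing over $W=2^{-i}X \ge 1$ gives \eqref{it:r1}.

  For \eqref{it:r2}, take $n$ as in the definition of $\tau^*$. The right side of \eqref{eq:gap} is at least $T^{1/8}/2$. For $q<0$, this leaves $O(1)$ points in a class. For $q>0$, the values of $\vartheta$ are $O(\log 2T)$ and have distance $\gg \log 2T$, so the same holds.
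\end{proof}

\section{Estimating $M(T,X)$}\label{sec:M}

\begin{lemma}\label{lem:D}
  The number of $(s,t) \in \BB(T)$ with $D<T^{1/2}$ is $O(T^{3/2})$.
\end{lemma}

\begin{proof}
  Suppose that the form $q$ is squarefree. There are $O(T^{5/4})$ possible values $q(s,t)=\pm Dd_2^2$, and each is taken $O(T^\ep)$ times on $\BB(T)$.

  Otherwise, $q$ is a constant multiple of $\ell^2$ for an integral linear form $\ell$. The greatest common divisor of $q,g,f$ in $\QQ[s,t]$ is squarefree, so it divides $\ell$. Hence the ideal $(q,g,f)$ contains $\ell s^k$ and $\ell t^k$ for some $k$, which gives $d \ll |\ell(s,t)|$. Therefore $|\ell(s,t)| \ll |q(s,t)|/d \le D<T^{1/2}$.
\end{proof}

The separation of small and large primes in the next proof goes back to Erd\H{o}s \cite{Erd}.

\begin{lemma}\label{lem:tau}
  We have $\sum_{(s,t) \in \BB(T)} \tau^*(s,t)^2 \ll T^2$.
\end{lemma}

\begin{proof}
  We may assume that $T$ is large. Let $\Delta_0$ be the product of the content of $\Delta$ and its distinct primitive irreducible factors, so that $\Delta \mid \Delta_0^8$. The number $\varrho(m)$ of zeros of $\Delta_0$ in $\PP^1(\ZZ/m\ZZ)$ is multiplicative, and $\varrho(p^j) \le C$ for a constant $C$ by Hensel's lemma. For $m \le T$,
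  \begin{equation}\label{eq:level}
    \#\{(s,t) \in \BB(T) : m \mid \Delta_0(s,t)\} \ll T^2\varrho(m)/m.
  \end{equation}
  By \cite{Lan}, $\tau(n)^{32} \ll \sum_{m \mid n,\ m \le n^{1/9}} \tau(m)^{O(1)}$. Applying this to $|\Delta_0(s,t)|$, we get
  \begin{equation}\label{eq:fourth}
    \sum_{(s,t) \in \BB(T)} \tau(\Delta(s,t))^4 \ll T^2(\log T)^{O(1)}.
  \end{equation}

  For an integer $2 \le k \le k_0:=\lfloor(\log T)^{1/3}\rfloor$, put $z=T^{1/k}$. Let $\BB_k$ be the set of $(s,t) \in \BB(T)$ for which the part of $\Delta(s,t)$ composed of primes $p \le z$ exceeds $T^{1/8}$. We claim that
  \begin{equation}\label{eq:Bk}
    \#\BB_k \ll 2^{-20k}T^2.
  \end{equation}
  This implies the lemma. Indeed, $\tau^* \le 2^{9k}$ outside $\BB_k$, so the pairs outside $\BB_{k_0}$ contribute $\ll T^2\sum_k 2^{18(k+1)-20k} \ll T^2$. The contribution of $\BB_{k_0}$ is $o(T^2)$ by \eqref{eq:fourth} and Cauchy's inequality.

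  To prove \eqref{eq:Bk}, first consider the pairs for which $\Delta_0(s,t)$ is divisible by some $p^j>z$ with $p \le z$. Taking $j$ minimal, we have $j \ge 2$ and $p^j \le T$. By \eqref{eq:level}, their number is
  \[\ll T^2\sum_p \min\{z^{-1},p^{-2}\} \ll T^2z^{-1/2} \ll 2^{-20k}T^2.\]
  All other members of $\BB_k$ satisfy
  \[L(s,t):=\sum_{p^j \le z,\ p^j \mid \Delta_0(s,t)} \log p > \frac{k\log z}{64}.\]
  Let $Z=\sum_{p \le z} Z_p\log p$, where the $Z_p \ge 0$ are independent random integers such that $Z_p \ge j$ has probability $\min\{1,C/p^j\}$ for $p^j \le z$ and probability $0$ for $p^j>z$. Expanding $L^k$ and using \eqref{eq:level}, we find that $\sum L(s,t)^k \ll T^2\,\mathbb{E}(Z^k)$, uniformly in $k$. For fixed $A>0$,
  \[\mathbb{E}\left(e^{AZ/\log z}\right) \le \exp\Bigg(\sum_{p^j \le z} \frac{C}{p^j}\cdot\frac{Ae^A\log p}{\log z}\Bigg) \ll_A 1,\]
  so $\mathbb{E}(Z^k) \ll_A (k\log z/A)^k$. Markov's inequality with $A=2^{26}$ gives \eqref{eq:Bk}.
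\end{proof}

\begin{lemma}\label{lem:M}
  For all $T,X \ge 1$, we have
  \[M(T,X) \ll XT^{2-1/10}+T\,E(T,X)^{1/2}.\]
\end{lemma}

\begin{proof}
  Lemma~\ref{lem:D} gives $\sum_{\BB(T)} D^{-1/2} \ll T^{7/4}$. By Lemma~\ref{lem:r}\eqref{it:r1},
  \[M(T,X) \ll T^\ep(X^\ep T^2+XT^{7/4}),\]
  which suffices for $X>T^{1/8}$. For $X \le T^{1/8}$, the same two lemmas show that the pairs with $D<T^{1/2}$ contribute $O(XT^{3/2+\ep})$. For the other pairs, we combine Lemma~\ref{lem:r}\eqref{it:r2}, Cauchy's inequality and Lemma~\ref{lem:tau}.
\end{proof}

\section{Estimating $E(T,X)$ -- first step}\label{sec:E1}

In this section and the next one, $X$ is fixed, implied constants may depend on it, and $T \to \infty$.

\begin{lemma}\label{lem:Serre}
  In case \eqref{it:nosection} of the theorem, $E(T,X)=o(T^2)$.
\end{lemma}

\begin{proof}
  The generic fiber defines a nonzero class in the Brauer group of $\QQ(s/t)$. If this class is constant, no smooth fiber has a rational point. Otherwise, it has a nontrivial residue. By Serre's theorem \cite{Ser}, it then vanishes at only $O(T^2(\log T)^{-1/2})$ points of $\PP^1(\QQ)$ of height at most $2T$.
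\end{proof}

Until the end of Section~\ref{sec:E2}, we assume that \eqref{it:split} holds and that the generic fiber has a point over $\QQ(s/t)$. In particular, $\Delta$ is a product of linear forms over $\QQ$.

Let $\ell$ be a primitive integral linear factor of $\Delta$, of multiplicity $m$. Extend it to a basis $\ell,\ell'$ of $\ZZ s+\ZZ t$, and put
\[\lambda=\ell/\ell', \quad \tx=x/\ell'^2, \quad \ty=y/\ell'^3.\]
Let $N$ be a positive integer divisible by $2$, by all primes up to $X$ and by the resultants of the distinct linear factors of $\Delta$. Put $R=\ZZ[1/N][[\lambda]]$, and let $A_\ell$ be the quotient of $R[\tx,\ty]$ by the equation of $S$.

We call a prime $p$ \emph{admissible} for $\ell$ at $(s,t)$ if $p \nmid N$ and $v_p(\ell(s,t))=1$. A point counted by $r(s,t;X)$ then defines a homomorphism $A_\ell \to \ZZ_p$ with $v_p(\lambda)=1$. The next lemma records the component of the singular fiber on which the point lies modulo $p$.

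\begin{lemma}\label{lem:types}
  For suitable $N$, there are integers $1 \le \gamma_\ell \le 8$ with $\sum_\ell \gamma_\ell \ge 6$ and with the following property. For each $\ell$, the pairs consisting of a point and an admissible prime $p$ fall into at most $\gamma_\ell+1$ \emph{types}. For each type and each $b \ge 1$, there are $\psi_0,\dots,\psi_{2b} \in A_\ell$ and integers $0 \le \nu_h \le 8b$ such that
  \begin{itemize}
  \item the $R$-span of the $\psi_h$ contains all $\tx^i\ty^j$ with $i+j \le b$,
  \item $v_p(\psi_h) \ge \nu_h$ for every pair of this type,
  \item $\sum_h \nu_h \ge \gamma_\ell b^2/2$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Completing the square over $\QQ[\lambda]_{(\lambda)}$ and enlarging $N$, we can write the equation of $S$ as
  \begin{equation}\label{eq:local}
    \ty^2=\lambda^e\left(\epsilon_1\xi^2-\epsilon_2\lambda^{m-2e}\zeta^2\right),
  \end{equation}
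  where $\xi,\zeta$ is a basis of $R+R\tx$ and $\epsilon_1,\epsilon_2 \in R^\times$. Here $e \in \{0,1\}$ since $qx^2+gx+f$ is squarefree. Every $\tx^i\ty^j$ with $i+j \le b$ is a form of degree $b$ in $\xi,\zeta,\ty$.

  Let $e=0$, and put $\gamma_\ell=m$. By \eqref{it:split}, the constant term of $\epsilon_1$ is a square, so $\sqrt{\epsilon_1} \in R$. With $\xi_\pm=\sqrt{\epsilon_1}\,\xi\pm\ty$, equation \eqref{eq:local} reads $\xi_+\xi_-=\epsilon_2\lambda^m\zeta^2$. Hence $v_p(\xi_+) \ge i$ and $v_p(\xi_-) \ge m-i$ for some $0 \le i \le m$, and we take the least such $i$ as the type. The $\psi_h$ are $\zeta^b$ and $\zeta^{b-j}\xi_\pm^j$ for $1 \le j \le b$. This gives $\sum \nu_h=mb(b+1)/2$.

  Let $e=1$, so that $m \ge 2$, and put $\gamma_\ell=2\lfloor m/2\rfloor$. The $p$-adic valuation of the bracket in \eqref{eq:local} is odd or infinite. If $m$ is odd, this forces $v_p(\omega) \ge \lfloor m/2\rfloor$ for $\omega=\xi$, and we use a single type.

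  If $m$ is even, the solubility of \eqref{eq:local} over $\QQ((\lambda))$ shows that $\epsilon_2/\epsilon_1$ is a square in $R$. The bracket is then $\epsilon_1\omega_+\omega_-$ with
  \[\omega_\pm=\xi\pm\sqrt{\epsilon_2/\epsilon_1}\,\lambda^{m/2-1}\zeta.\]
  The valuations of $\omega_\pm$ are distinct or both infinite, and $v_p(\omega_+-\omega_-) \ge m/2-1$. So $v_p(\omega) \ge m/2$ for some $\omega \in \{\omega_+,\omega_-\}$, which gives two types.

  For either parity, the $\psi_h$ are $\zeta^{b-j}\omega^j$ for $0 \le j \le b$ and $\ty\zeta^{b-1-j}\omega^j$ for $0 \le j<b$. This gives $\sum \nu_h=\lfloor m/2\rfloor b^2$.

  Finally, $e=1$ implies $\ell \mid q$, which holds for at most two factors $\ell$. Since the multiplicities add up to $8$, we get $\sum \gamma_\ell \ge 6$.
\end{proof}

Number the linear factors as $\ell_1,\ell_2,\dots$ with $\gamma_1 \ge \gamma_2 \ge \cdots$, and let $k$ be minimal with $\gamma_1+\dots+\gamma_k \ge 4$. If $\gamma_1=1$, then $k=4$. If $\gamma_1 \ge 2$, then either $k=1$, or $k=2$ and $\gamma_1 \le 3$, or $(\gamma_1,\dots,\gamma_k)=(2,1,1)$. Hence
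\begin{equation}\label{eq:cost}
  \sum_{i \le k} \frac{\gamma_i}{\gamma_i+1} \le \frac53 \qquad \text{if } \gamma_1 \ge 2.
\end{equation}

Let $\ell_i^\flat$ be the product of the primes that are admissible for $\ell_i$ at $(s,t)$. Given $0<\eta<1/100$, we call $(s,t) \in \BB(T)$ \emph{good} if, for all $i$,
\begin{align}
  \label{eq:good1}&\ell_i^\flat \ge T/\log T,\\
  \label{eq:good2}&\ell_i^\flat \text{ has no divisor in } (T^{1/2-3\eta},T^{1/2+\eta}],\\
  \label{eq:good3}&\ell_i^\flat \text{ has a prime factor in } [T^{\eta^2},T^\eta].
\end{align}

\begin{lemma}\label{lem:good}
  All but $O(\eta^{0.08}T^2)+o(T^2)$ pairs in $\BB(T)$ are good, where the first implied constant does not depend on $\eta$.
\end{lemma}

\begin{proof}
  Each value of $\ell_i$ is $O(T)$ and is taken $O(T)$ times, so it is enough to count values. The quotient $|\ell_i(s,t)|/\ell_i^\flat$ is a squarefull number times a divisor of $N$, and the reciprocals of such numbers have a finite sum. Hence only $o(T)$ values fail \eqref{eq:good1}.

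  By Ford \cite[Theorem~1]{For}, the number of positive integers up to $Y$ with a divisor in $(z,z^{1+\theta}]$ is $O(\theta^{0.08}Y)$, for $100 \le z \le Y^{1/2}$ and $2z \le z^{1+\theta} \le z^2$. This deals with \eqref{eq:good2}. By Brun's sieve, $O(\eta T)$ values have no prime factor in $[T^{\eta^2},T^\eta]$. If \eqref{eq:good1} holds and $T$ is large, any such factor is admissible.
\end{proof}

\section{Estimating $E(T,X)$ -- second step}\label{sec:E2}

We now fix $\eta$, on which implied constants may depend, and count the good pairs with $r(s,t;X)>0$. For each of them, choose one point counted by $r(s,t;X)$.

For $i \le k$, factor $\ell_i^\flat=\prod_\theta e_{i,\theta}$ according to the types $\theta$ of its prime factors. Let $\theta_i$ be a type whose factor is largest, and put
\[e_i:=\prod_{\theta \ne \theta_i} e_{i,\theta} \ll T^{\gamma_i/(\gamma_i+1)}.\]
If $\gamma_1+\dots+\gamma_k=4$, then there is a further factor $\ell_{k+1}$, and we choose a prime $p_0 \mid \ell_{k+1}^\flat$ as in \eqref{eq:good3}. Otherwise, we put $p_0=1$ and omit all conditions involving $\ell_{k+1}$ below. In both cases,
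\begin{equation}\label{eq:gain}
  p_0T^{\gamma_1+\dots+\gamma_k} \ge T^{4+\eta^2}, \qquad I:=p_0e_1\cdots e_k \le T^{2-\eta}.
\end{equation}
The second inequality follows from \eqref{eq:cost} if $\gamma_1 \ge 2$. If $\gamma_1=1$, it follows from $e_1 \le T^{1/2-3\eta}$, which holds by \eqref{eq:good2}.

The \emph{datum} of our point consists of the $\theta_i$, the $e_{i,\theta}$ with $\theta \ne \theta_i$, and $p_0$ together with its type. Note that the largest factors $e_{i,\theta_i}$ are not part of it. There are $O(T^\ep)$ data with a given value of $I$. The pairs with a given datum lie in the lattice
\[\Lambda:=\{(s,t) \in \ZZ^2 : e_i \mid \ell_i(s,t) \text{ for } i \le k,\ p_0 \mid \ell_{k+1}(s,t)\}.\]
Its index is $I$ because the moduli are pairwise coprime.

Let $K=T^\kappa$, where $0<\kappa \le \eta/10$ will be chosen in Lemma~\ref{lem:aux}. For each datum, choose a prime $\varpi \asymp T^2/(IK^2)$, so that $\varpi \gg K$. The $\varpi+1$ sublattices of index $\varpi$ cover $\Lambda$, and we call them the \emph{cells} of the datum. Altogether, there are $O(T^{2+\ep}/K^2)$ cells.

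A plane lattice of determinant $J$ has $O(1+Y^2/J)$ primitive vectors of length at most $Y$. So each cell contains $O(K^2)$ members of $\BB(T)$, and our task is to save a power of $K$. We call a cell \emph{skew} if it has a nonzero vector of length at most $T/K^{3/2}$.

\begin{lemma}\label{lem:skew}
  The skew cells contain $o(T^2)$ members of $\BB(T)$ in total.
\end{lemma}

\begin{proof}
  A shortest vector of a cell is either primitive in $\Lambda$, in which case it determines the cell, or it lies in $\varpi\Lambda$. For each datum, the number of skew cells of the first kind is $\ll 1+T^2/(K^3I) \ll \varpi/K$. These contribute $O(T^{2+\ep}/K)$ in total.

  If there is a skew cell of the second kind, then $\Lambda$ contains a vector $\bb \ne 0$ with $|\bb| \ll IK^{1/2}/T$. Suppose that one of the forms defining $\Lambda$ vanishes at $\bb$. Then the moduli belonging to the other forms divide $\bb$, since they are prime to $N$. This gives $|\bb| \gg I/T^{8/9}$, which is impossible for large $T$. So none of these forms vanishes at $\bb$, and $\bb$ arises from only $O(T^\ep)$ data. For $I$ in a dyadic range, there are thus $O(T^\ep I^2K/T^2)$ such data. Each has $O(T^2/I)$ members of $\BB(T)$ in its lattice, so the total is $O(T^{2-\eta+\ep}K)$.
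\end{proof}

Fix a datum and one of its cells that is not skew, with a reduced basis $\bb_1,\bb_2$. Its members of $\BB(T)$ are $(s,t)=\sigma_1\bb_1+\sigma_2\bb_2$ with coprime integers $|\sigma_i| \le K_i$, where
\begin{equation}\label{eq:cell}
  K_1K_2 \asymp K^2, \quad K \ll K_1 \ll K^{3/2}, \quad |\bb_1|,|\bb_2| \ll T.
\end{equation}
We regard $s,t$ as linear forms in $\sigma_1,\sigma_2$. By the \emph{points of the cell}, we mean the chosen points with this datum and with $(s,t)$ in this cell.

We pass an auxiliary curve through these points, in the spirit of \cite{BP, HB}. As in \cite{Cop}, we make a polynomial vanish by forcing a large divisor into a small value. The factors in the datum enter through congruences on its coefficients. The remaining factors $e_{i,\theta_i}$ enter through vanishing along a component of a singular fiber.

\begin{lemma}\label{lem:aux}
  There are $a$ and $\kappa$, independent of $T$ and of the cell, such that the following holds for large $T$. All points of the cell are zeros of a nonzero polynomial $P \in \ZZ[\sigma_1,\sigma_2,x,y]$ that has degree at most $1$ in $y$, is weighted homogeneous of degree $a$, and has coefficients $T^{O(1)}$.
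\end{lemma}

\begin{proof}
  Let $b=\lceil 12/\eta^2\rceil$ and $n=2b+1$. Let $\mu_1,\dots,\mu_n$ be the monomials $1,x,\dots,x^b,y,xy,\dots,x^{b-1}y$. Their weighted degrees $n_j$ are at most $n$ and have sum $2b^2+3b$. Put
  \[Z:=(p_0T^k)^{8b}/T \ge T^n.\]
  Consider the polynomials $P=\sum_j P_j\mu_j$, where $P_j \in \ZZ[\sigma_1,\sigma_2]$ is a form of degree $a-n_j$ with coefficients in $[0,ZT^{-n_j}]$. Their number is at least
  \begin{equation}\label{eq:choices}
    T^{-O_b(1)}\left((p_0T^k)^{8bn}\,T^{-2b^2-5b-1}\right)^a.
  \end{equation}
  Here and below, exponents $O_b(1)$ do not depend on $a$.

  To each $\ell=\ell_i$ with $i \le k$ and each of its types $\theta$, we attach a modulus $e \in \ZZ[\sigma_1,\sigma_2]$. For $\theta \ne \theta_i$, it is the integer $e_{i,\theta}$. For $\theta=\theta_i$, it is the linear form $\ell_i/e_i$. To $\ell=\ell_{k+1}$ and the type of $p_0$, we attach $e=p_0$. Write $\|e\|$ for the largest absolute value of a coefficient. By \eqref{eq:cell}, the moduli belonging to one $i \le k$ satisfy
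  \begin{equation}\label{eq:norms}
    \prod \|e\| \ll T.
  \end{equation}

  Given such a factor $\ell$ and type, Lemma~\ref{lem:types} lets us write $\mu_j(\tx,\ty)=\sum_h C_{jh}\psi_h$ with $C_{jh} \in R$. Truncating these series modulo $\lambda^{8b}$ and multiplying by a common power $N'$ of $N$, we get $C'_{jh} \in \ZZ[\lambda]$. Then
  \[P^{(h)}:=\sum_j P_j\cdot\ell'^{\,n_j+8b}\,C'_{jh}(\ell/\ell')\]
  is an integral form of degree $a+8b$ in $\sigma_1,\sigma_2$, with coefficients $\ll_{a,b} T^{O_b(1)}$. We want
  \begin{equation}\label{eq:conditions}
    e^{8b-\nu_h} \mid P^{(h)} \quad\text{in } \ZZ[\sigma_1,\sigma_2] \text{ for all } h.
  \end{equation}

  For $1 \le \nu \le 8b$, forms of this degree and size fall into $\ll_{a,b} T^{O_b(1)}\|e\|^{a\nu}$ classes modulo $e^\nu$. This is clear if $e$ is an integer. If $e$ is a primitive linear form, the class is determined by the $\nu$ partial derivatives of order $\nu-1$ at a primitive zero of $e$, and these are integers $\ll_{a,b} T^{O_b(1)}\|e\|^a$. In general, we treat the content and the primitive part of $e$ separately, by Gauss's lemma.

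  By Lemma~\ref{lem:types}, \eqref{eq:norms} and \eqref{eq:gain}, the number of joint classes for all the conditions \eqref{eq:conditions} is therefore
  \begin{equation}\label{eq:joint}
    \ll_{a,b} T^{O_b(1)}\left((p_0T^k)^{8bn}\,T^{-(4+\eta^2)b^2/2}\right)^a.
  \end{equation}
  Since $\eta^2b^2/2 \ge 6b>5b+1$, we can fix $a$ so large that \eqref{eq:choices} exceeds \eqref{eq:joint} for all large $T$. The difference of two polynomials in the same joint class is a polynomial $P \ne 0$ satisfying all of \eqref{eq:conditions}.

  Now evaluate at a point of the cell. Let $p$ be a prime dividing $p_0\ell_1^\flat\cdots\ell_k^\flat$. It divides the value of the modulus $e$ attached to its type, so \eqref{eq:conditions} and Lemma~\ref{lem:types} give
  \[N'\ell'^{\,8b}P \equiv \sum_h P^{(h)}\psi_h \equiv 0 \pmod{p^{8b}}.\]
  Here $N'$ and $\ell'$ are $p$-adic units. Thus the integer $w^bP$ is divisible by
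  \[(p_0\ell_1^\flat\cdots\ell_k^\flat)^{8b} \ge ZT(\log T)^{-8bk},\]
  where we have used \eqref{eq:good1}. On the other hand, $x \ll T^2$ and $y \ll T^3$ give $w^bP \ll_{a,b} K^{3a/2}Z$. With $\kappa=\min\{\eta/10,1/(3a)\}$, this is $O(ZT^{1/2})$, so $P$ vanishes at the point.
\end{proof}

\begin{lemma}\label{lem:cell}
  A cell that is not skew has $O(T^\ep K^{3/2})$ points.
\end{lemma}

\begin{proof}
  Write $P=P'+yP''$ with $P',P'' \in \ZZ[\sigma_1,\sigma_2,x]$. The polynomial $P'^2-(qx^2+gx+f)P''^2$ is nonzero and vanishes at all points of the cell. It has $O(1)$ primitive irreducible factors $G$, each weighted homogeneous with coefficients $T^{O(1)}$. We count the points on one of them. There are $O(1)$ points with $\sigma_2=0$, and $O(1)$ points if $G$ does not involve $x$.

  Suppose that $\deg_x G \ge 2$. Fixing $w \le X$ and $\sigma_2 \ne 0$, we obtain an equation $F(\sigma_1,u)=0$ of degree at least $2$ in $u$. It is irreducible over $\QQ$ by homogeneity. If it is not absolutely irreducible, it has $O(1)$ rational solutions. Otherwise, by Heath-Brown \cite[Theorem~15]{HB}, the number of integral solutions with $|\sigma_1| \le B_1$ and $|u| \le B_2$ is
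  \[\ll_{\deg F,\ep} (B_1B_2\|F\|)^\ep\exp\left(\frac{\log B_1\log B_2}{\log V}\right),\]
  where $V$ is the largest $B_1^iB_2^j$ such that $\sigma_1^iu^j$ occurs in $F$. We have $V \ge B_2^2$, so this is $O(T^\ep K_1^{1/2})$. Summing over $\sigma_2$ gives $O(T^\ep K^{3/2})$ by \eqref{eq:cell}.

  Next, suppose that $G=G_1x-G_0$ with coprime binary forms $G_0,G_1$ and $\deg G_1 \ge 1$. Since $x=u/w$ and $\gcd(\sigma_1,\sigma_2)=1$, the value $G_1(\sigma_1,\sigma_2)$ divides $w$ times the resultant of $G_0$ and $G_1$. This leaves $O(T^\ep)$ values, each taken at $O(K_1)$ points.

  In the remaining case, $G=0$ expresses $x$ as a quadratic form in $\QQ[s,t]$. Then \eqref{eq:surface} becomes $y^2=F_6(\sigma_1,\sigma_2)$ for a sextic form $F_6$. If $F_6$ is a square in $\QQ[\sigma_1,\sigma_2]$, the points lie outside $U$. Otherwise $y^2-F_6$ is irreducible, and we argue as for $\deg_x G \ge 2$, with $v$ in place of $u$.
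\end{proof}

\begin{lemma}\label{lem:E}
  In both cases of the theorem, $E(T,X)=o(T^2)$ for every fixed $X$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:Serre}, we may make the assumptions stated after it. Lemmas~\ref{lem:skew} and \ref{lem:cell} show that the number of good pairs with $r(s,t;X)>0$ is
  \[o(T^2)+O(T^{2+\ep}K^{-1/2})=o(T^2),\]
  on taking $\ep<\kappa/2$. By Lemma~\ref{lem:good}, $\limsup_{T \to \infty} E(T,X)/T^2 \ll \eta^{0.08}$, and we let $\eta \to 0$.
\end{proof}

\section{The final step}\label{sec:final}

Let $T_0 \ge 2$ exceed the heights of all zeros of $q\Delta$ in $\PP^1(\QQ)$. Write
\[N_{U,H}(B)=N_a(B;T_0)+N_b(B;T_0),\]
where $N_a$ counts the points with $\max\{|s|,|t|\}<T_0$ and $N_b$ counts the others.

Let $c(T_0)$ be the partial sum of $c_{S,H}$ over the fibers of height less than $T_0$. These are finite in number, and each loses only finitely many points on passing to $U$. Hence
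\begin{equation}\label{eq:Na}
  N_a(B;T_0)=(c(T_0)+o(1))B^2 \qquad (B \to \infty).
\end{equation}

By \eqref{eq:height}, a point counted by $N_b(B;T_0)$ has $(s,t) \in \BB(T_j)$ for some $T_j=2^{-j}B \ge T_0/2$ with $j \ge 0$, and it satisfies \eqref{eq:box} with $X=4^j$. Summing Lemma~\ref{lem:M} over these $j$ gives
\begin{equation}\label{eq:Nb}
  \frac{N_b(B;T_0)}{B^2} \ll T_0^{-1/10}+\sum_j 4^{-j}\left(\frac{E(T_j,4^j)}{T_j^2}\right)^{1/2}.
\end{equation}

The trivial bound $E(T,X) \ll T^2$ shows that $N_{U,H}(B) \ll B^2$ for every $S$. By \eqref{eq:Na}, the partial sums $c(T_0)$ are then bounded. So the series $c_{S,H}$ converges, and $\liminf_{B \to \infty} N_{U,H}(B)/B^2 \ge c_{S,H}$.

In cases \eqref{it:nosection} and \eqref{it:split}, Lemma~\ref{lem:E} shows that each term of the sum in \eqref{eq:Nb} tends to zero as $B \to \infty$. The terms are $O(4^{-j})$, so the whole sum tends to zero. We obtain
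\[\limsup_{B \to \infty} \frac{N_{U,H}(B)}{B^2} \le c_{S,H}+O(T_0^{-1/10}),\]
and the theorem follows on letting $T_0 \to \infty$. \qed

\end{document}
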